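\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\wtO}{\widetilde{O}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Mult}{\mathsf{Mult}}
\newcommand{\Solve}{\mathsf{Solve}}
\newcommand{\Gram}{\mathsf{Gram}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\clip}{clip}
\allowdisplaybreaks

\title{Differentially Private Generalized Eigenvectors and CCA\\ without Whitening}
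\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the sample complexity of $(\eps,\delta)$-differentially private canonical correlation analysis (CCA) and of the private generalized eigenvector problem. For sub-Gaussian data, a polynomial-time algorithm captures each of the top $k$ generalized eigenvalues within a factor $1-\alpha$ from $\wtO(d/\alpha^2+d\sqrt{k}/(\alpha\eps))$ samples, with no assumption on eigengaps, norms or condition numbers. The previous bound in this generality had $d^{3/2}$ in place of $d\sqrt{k}$. A matching lower bound holds for $k$ up to a constant fraction of $d$.
\end{abstract}

\section{Introduction}

Many methods of multivariate statistics look for directions in which one covariance matrix is large relative to another. The best known is canonical correlation analysis \cite{Hotelling36}, which finds the most correlated linear features of two views of the same individuals. Without privacy, one whitens the data and solves an ordinary eigenvector problem, and a number of samples linear in the dimension $d$ suffices. With differential privacy, whitening is the expensive step, since releasing a spectral approximation of a covariance matrix takes about $d^{3/2}$ samples \cite{Narayanan23}. We study whether this cost is inherent when only a few directions are wanted.

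The input consists of $n$ records $(a_i,b_i)\in\R^d\times\R^d$, and neighboring inputs differ in one record. Privacy must hold for every input. For utility, the records are i.i.d., and $a_i$ and $b_i$ are sub-Gaussian with unknown covariances $A,B\succ0$. Here a centered vector $z$ with covariance $\Sigma$ is called \emph{sub-Gaussian} if
\[
\Prob\big[|v^\top z|>t\sqrt{v^\top\Sigma v}\big]\le 2e^{-t^2/K^2}\qquad\text{for all }v\in\R^d,\ t>0,
\]
where $K$ is a known constant. Every centered Gaussian qualifies. Unknown means can be removed by taking differences of disjoint pairs of records. Let $\lambda_1\ge\dots\ge\lambda_d$ be the generalized eigenvalues of $(A,B)$, that is, the eigenvalues of $B^{-1}A$. The goal is a matrix $U\in\R^{d\times k}$ whose columns are nearly $B$-orthonormal and nearly attain each of $\lambda_1,\dots,\lambda_k$.

The best earlier guarantee we know for unrestricted $A$ and $B$ comes from releasing both matrices with the algorithm of Brown, Hopkins and Smith \cite{BHS23}. It uses $\wtO(d/\alpha^2+d^{3/2}/(\alpha\eps))$ samples for accuracy $\alpha$, even when $k=1$. We replace $d^{3/2}$ by $d\sqrt k$. Throughout, $\wtO$ hides logarithmic factors in $d,1/\alpha,1/\beta,1/\eps,1/\delta$, and $M\approx_\gamma M'$ means $(1-\gamma)M'\preceq M\preceq(1+\gamma)M'$.

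\begin{thm}\label{thm:main}
Let $1\le k\le d$ and $\alpha,\beta,\eps,\delta\in(0,1/10]$. For a sufficiently large constant $C_0=C_0(K)$, put
\[
L=\left\lceil C_0\log\frac{d}{\alpha\beta\eps\delta}\right\rceil,\qquad
n=\left\lceil \frac{Ld}{\alpha^2}+\frac{L^7d\sqrt k}{\alpha\eps}\right\rceil .
\]
Algorithm~\ref{alg:main} runs in polynomial time and is $(\eps,\delta)$-differentially private on all inputs of $n$ records. If the records are i.i.d.\ and sub-Gaussian as above, then with probability at least $1-\beta$ its output satisfies
\[
U^\top BU\approx_{3\alpha}I_k,\qquad U^\top AU\succeq(1-9\alpha)\diag(\lambda_1,\dots,\lambda_k).
\]
\end{thm}

The algorithm needs no information about the scale of $A$ or $B$. We have not optimized the power of $L$. Running times assume exact arithmetic and count eigendecompositions and convex quadratic programs as polynomial-time steps.

In CCA, a record is a sub-Gaussian vector $(x,y)\in\R^{d_1}\times\R^{d_2}$ with positive definite covariance, and $d=d_1+d_2$. The canonical correlations $\rho_1\ge\rho_2\ge\cdots$ are the singular values of $\Sigma_{xx}^{-1/2}\Sigma_{xy}\Sigma_{yy}^{-1/2}$. For subspaces $\cU\subseteq\R^{d_1}$ and $\cV\subseteq\R^{d_2}$, let $\rho_j(\cU,\cV)$ be the $j$-th canonical correlation between the projections of $x$ and $y$ onto them. It is zero if $j$ exceeds either dimension.

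\begin{cor}\label{cor:cca}
For $k\le\min\{d_1,d_2\}$, there is a polynomial-time $(\eps,\delta)$-differentially private algorithm that uses $\wtO(d/\alpha^2+d\sqrt k/(\alpha\eps))$ records and, with probability at least $1-\beta$, returns subspaces $\cU,\cV$ of dimension at most $k$ such that
\begin{equation}\label{eq:cca}
\rho_j(\cU,\cV)\ge\rho_j-\alpha\qquad\text{for all }j\le k.
\end{equation}
\end{cor}

Both terms are necessary, whatever the running time. By symmetry we may take $d_2\ge d/2$ in the next statement.

\begin{thm}\label{thm:lower}
Let $d_1\ge k$, $d_2\ge400k$, $\alpha\le1/8$, $\eps\le1$ and $\delta\le\eps/\sqrt{d_2}$. Suppose an $(\eps,\delta)$-differentially private algorithm on $n$ records returns subspaces of dimension at most $k$ that satisfy \eqref{eq:cca} with probability at least $9/10$, for every nondegenerate centered Gaussian. Then $n=\Omega\big(d_2/\alpha^2+d_2\sqrt k/(\alpha\eps)\big)$.
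\end{thm}

Corollary~\ref{cor:cca} is proved by a reduction to generalized eigenvectors, so the lower bound applies to that problem as well.

\medskip
\textbf{Related work.} Imtiaz and Sarwate \cite{IS17} perform private CCA by perturbing the joint covariance matrix. Hu et al.\ \cite{HXLW23} initiated the study of the private generalized eigenvalue problem with a method that converges from a warm start, and Chen et al.\ \cite{CHLCT25} removed the warm start. Both bound the distance to the leading eigenvector, which requires that eigenvector to be separated from the others. Xia, Zhang and Cai \cite{XZC24} obtain optimal rates for sliced inverse regression, a related generalized eigenproblem, assuming a gap, bounded rank and a bounded condition number.

When $B=I$ is known, the problem is PCA and much more is understood \cite{LKO22,LKJO22,DS26}. Gu et al.\ \cite{GKTY26} and Ene and Nguyen \cite{EN26} give efficient gap-free algorithms for $k=1$ with $\wtO(d/\alpha^2+d/(\alpha\eps))$ samples. Both use the privacy of the iterates to prove that clipping is inactive, an instance of the link between privacy and generalization \cite{DFHPRR15}. We use this argument in Section~\ref{sec:decouple}.

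The additional difficulty here is to apply $B^{-1}$ without releasing it. Whitening has been avoided before for mean estimation \cite{BHS23,KDH23} and for least squares \cite{ISSP24}. We use the stable weights of \cite{BHS23}, the noise shape of \cite{ISSP24}, the Gaussian sampling mechanism of \cite{AKTVZ23}, and propose-test-release \cite{DL09}. The solver of \cite{ISSP24} needs about $d/\eps^2$ samples per call, which would become $dk/(\alpha\eps^2)$ after composition. We therefore build a solver that needs $\wtO(d/\eps)$. It is based on Huber's loss, which has often been used for private regression (e.g.\ \cite{Avella21}). Power iteration with inexact solves is a standard nonprivate method for CCA \cite{GJKNS16}. Section~\ref{sec:power} gives a gap-free guarantee for every eigenvalue, of the kind known without noise \cite{MM15}, under more Gaussian noise than the analysis of \cite{HP14} tolerates.

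\section{Preliminaries}

The letters $C$ and $c$ denote large and small positive constants that depend only on $K$, and $C_0$ is chosen after all of them. The algorithm will make at most $Q=\lceil16kL^3/\alpha^2\rceil$ oracle calls. Both $n$ and $Q$ are bounded by a fixed power of $Ld/(\alpha\eps)$, so we may assume
\begin{equation}\label{eq:L}
L\ge C\log\frac{nQ}{\beta\delta}.
\end{equation}
We write $\|x\|_S=\sqrt{x^\top Sx}$, and $\|\cdot\|_{\rm tr}$ is the trace norm. For a subspace $\cU$, let $\theta_j(\cU;A,B)$ be the largest $\theta$ such that $x^\top Ax\ge\theta x^\top Bx$ on some $j$-dimensional subspace of $\cU$. By Courant--Fischer, this is the $j$-th generalized eigenvalue of the pair restricted to $\cU$. It is monotone in $\cU$. If $A'\approx_\alpha A$ and $B'\approx_\alpha B$, then $\theta_j(\cU;A',B')\ge(1-2\alpha)\theta_j(\cU;A,B)$.

The first lemma collects the concentration bounds that we need.

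\begin{lem}[{\cite[Theorem 4.6.1]{Vershynin18}, \cite[Theorem II.13]{DS01}}]\label{lem:conc}
Let $t\ge1$, $0<\gamma\le1$, and let $z_1,\dots,z_N\in\R^q$ be i.i.d.\ sub-Gaussian with covariance $\Sigma\succ0$.
\begin{enumerate}
\item[(a)] If $N\ge C(q+t)/\gamma^2$, then $\frac1N\sum_iz_iz_i^\top\approx_\gamma\Sigma$ with probability at least $1-2e^{-t}$.
\item[(b)] $\|z_1\|^2_{\Sigma^{-1}}\le C(q+t)$ with probability at least $1-2e^{-t}$.
\item[(c)] For $q\ge r$, all singular values of a $q\times r$ standard Gaussian matrix are within $\sqrt r+t$ of $\sqrt q$ with probability at least $1-2e^{-t^2/2}$.
\end{enumerate}
\end{lem}

Our noise has a data-dependent covariance, so we need to compare Gaussians whose means and covariances both differ. Bounds of this kind appear in \cite{AKTVZ23,BHS23}.

\begin{lem}\label{lem:gauss}
Let $\Gamma,\Gamma'\succ0$ and $\gamma\le1/10$. If $\|\Gamma^{-1/2}\Gamma'\Gamma^{-1/2}-I\|_{\rm tr}\le\gamma$ and $\|\mu-\mu'\|_{\Gamma^{-1}}\le\gamma$, then $N(\mu,\Gamma)$ and $N(\mu',\Gamma')$ are $(C\gamma L,e^{-L})$-indistinguishable.
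\end{lem}

\begin{proof}
After an affine change of variables, the laws are $N(0,I)$ and $N(\mu',(I+F)^{-1})$, where $F$ is diagonal, $\sum_i|F_{ii}|\le2\gamma$ and $\|\mu'\|\le\gamma$. Their log-likelihood ratio at $g\sim N(0,I)$ is at most
\[
\tfrac12\sum_i|F_{ii}|g_i^2+|g^\top(I+F)\mu'|+C\gamma .
\]
Jensen's inequality gives $\E\exp\big(\sum_i|F_{ii}|g_i^2/(8\gamma)\big)\le\E e^{g_1^2/4}=\sqrt2$. The linear term is Gaussian with standard deviation at most $2\gamma$. So the ratio exceeds $C\gamma L$ with probability at most $e^{-L}$. For the other direction, note that the hypotheses hold with the two laws exchanged and $2\gamma$ in place of $\gamma$.
\end{proof}

We also use advanced composition \cite[Theorem 3.20]{DR14}. For $\eps_0\le1$, a sequence of $q$ adaptively chosen $(\eps_0,\delta_0)$-DP mechanisms is $(\eps_0\sqrt{2qL}+2q\eps_0^2,\ q\delta_0+e^{-L})$-DP.

\section{The private multiply-and-solve iteration}\label{sec:alg}

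The algorithm accesses the data through two oracles. Each is defined for a list $z_1,\dots,z_n\in\R^d$ and an integer $m\ge L^4$. Put
\[
h=dL,\qquad\sigma=\frac{L\sqrt h\,m}{n},\qquad\text{and assume}\quad n\ge CLhm.
\]
For weights $w\in[0,1]^n$, let $S_w=\frac1n\sum_iw_iz_iz_i^\top$. We identify a set of indices with its indicator vector and write $S=S_{[n]}$. The oracles imitate the \emph{ideal answers}
\begin{equation}\label{eq:ideal}
\Mult(x)\sim N(Sx,\ \sigma^2S),\qquad\Solve(r)\sim N(S^{-1}r,\ \sigma^2S^{-1}).
\end{equation}

\textbf{Weights.} The following construction is from \cite{BHS23}. A set $I\subseteq[n]$ is \emph{$h'$-good} if $z_iz_i^\top\preceq h'S_I$ for all $i\in I$. A union of $h'$-good sets is $h'$-good, so there is a largest one. It is found by starting from $[n]$ and repeatedly deleting a violating index, since no good subset contains such an index. For $0\le\ell\le2m+1$, define $h_\ell\in[h,2h]$ by $1/h_\ell=1/h-\ell/n$, and let $I_\ell$ be the largest $h_\ell$-good set. These sets increase with $\ell$. Put
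\[
w=\frac1m\sum_{\ell=m+1}^{2m}\mathbf 1_{I_\ell},\qquad
s_0=\min\Big\{m,\ \min_{0\le\ell\le m}\big(\ell+n-|I_\ell|\big)\Big\}.
\]
Let $s_1=m$ if $S_w$ is singular, and $s_1=s_0$ otherwise.

\medskip
\textbf{Oracles.} Let $\clip(t)$ be the projection of $t$ onto $[-L,L]$, and let $\Psi(t)=\int_0^t\clip$ be Huber's loss. Each oracle computes a score $s$, a mean $\mu$ and a shape $\Gamma$.
\begin{itemize}
\item $\Mult(x)$ sets $s=s_1$, $\ \mu=\frac1n\sum_iw_i\clip(z_i^\top x)z_i$, and $\Gamma=S_w$.
\item $\Solve(r)$ considers the objective and the soft outlier count
\[
f_w(v)=\frac1n\sum_iw_i\Psi(z_i^\top v)-r^\top v,\qquad
\chi_w(v)=\sum_iw_i\min\big\{1,e^{|z_i^\top v|-L+1}\big\}.
\]
Minimizing $f_w$ is a convex quadratic program. If $s_1=m$ or there is no minimizer, it sets $s=m$. Otherwise it lets $\mu$ be a minimizer and sets $s=\min\{m,s_1+\chi_w(\mu)\}$ and $\Gamma=S_w^{-1}$.
\end{itemize}
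The oracle then draws a Laplace variable $\zeta$ of scale $m/(4L)$. If $s<m$ and $s+\zeta\le m/2$, it returns a sample from $N(\mu,\sigma^2\Gamma)$. Otherwise it returns $\bot$.

The zero query produces a Gaussian sample, and we use such samples to estimate Gram matrices. For an oracle $\cO$ and a matrix $X$ with $d$ rows, define
\[
\Gram(\cO,X,N)=\frac1{\sigma^2N}\sum_{l=1}^NX^\top\xi_l\xi_l^\top X,
\]
where $\xi_1,\dots,\xi_N$ are the answers to $N$ calls of $\cO(0)$. In Algorithm~\ref{alg:main}, subscripts indicate the list and the value of $m$.

\begin{algorithm}[t]
\caption{Private multiply-and-solve iteration}\label{alg:main}
\begin{algorithmic}[1]
\STATE \textbf{Input:} records $(a_i,b_i)_{i\le n}$, rank $k$, parameters $\alpha,\beta,\eps,\delta$
\STATE $p=kL$, \ $T=2\lceil L/\alpha\rceil$, \ $m_1=\lceil L^4\sqrt{k/\alpha}/\eps\rceil$, \ $m_2=\lceil L^4\sqrt k/(\alpha\eps)\rceil$
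\IF{$p\ge d$}
\STATE $X_T=I_d$
\ELSE
\STATE Form $X_0\in\R^{d\times p}$ from $p$ answers of $\Solve_{b,m_1}(0)$, each divided by $\sigma$
\FOR{$t=0,\dots,T-1$}
\STATE $\cO=\Mult_{a,m_1}$ if $t$ is even, and $\cO=\Solve_{b,m_1}$ if $t$ is odd
\STATE $M_t=\Gram(\cO,X_t,pL)^{-1/2}$
\STATE Form $X_{t+1}$ by applying $\cO$ to each column of $X_tM_t$
\ENDFOR
\ENDIF
\STATE $\widetilde A=\Gram(\Mult_{a,m_2},X_T,\lceil pL/\alpha^2\rceil)$, \ $\widetilde B=\Gram(\Mult_{b,m_2},X_T,\lceil pL/\alpha^2\rceil)$
\STATE Let the columns of $V$ be top $k$ generalized eigenvectors of $(\widetilde A,\widetilde B)$, with $V^\top\widetilde BV=I_k$
\STATE \textbf{return} $U=X_TV$ \quad (halt with $\bot$ if any call returns $\bot$ or any Gram estimate is singular)
\end{algorithmic}
\end{algorithm}

The algorithm is subspace iteration for $B^{-1}A$, normalized after each multiplication and each solve, followed by a Rayleigh--Ritz step. The requirement $n\ge CLhm$ holds for both values of $m$, because $Lhm_1\le Lhm_2\le2L^6d\sqrt k/(\alpha\eps)\le2n/L$.

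\medskip
\textbf{Analysis outline.} Section~\ref{sec:privacy} proves that each oracle is private on arbitrary data. Section~\ref{sec:decouple} uses this privacy to show that on random data all answers are ideal, although the queries depend on the data. In suitable coordinates, an ideal multiplication and an ideal solve are the same step of a noisy subspace iteration, which we analyze in Section~\ref{sec:power}. Section~\ref{sec:main} combines these parts, and Section~\ref{sec:lower} proves the lower bound.

\section{Privacy}\label{sec:privacy}

Fix two lists that agree outside an index $i^*$, and mark quantities of the second list by primes. We view $w$ and $w'$ as weights on the $n+1$ points of the two lists, where a missing point has weight zero. We begin with the stability of the weights. The argument follows \cite{BHS23}, and we include it to have the exact form needed below.

\begin{lem}\label{lem:weights}
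We have $|s_1-s_1'|\le2$. If $s_1,s_1'<m$, then $\|w-w'\|_1\le4$, $S_{w'}\succeq S_w/2$, every point $z$ with positive weight in $w$ or $w'$ satisfies $zz^\top\preceq8hS_w$, and
\[
\|S_w^{-1/2}S_{w'}S_w^{-1/2}-I\|_{\rm tr}\le32h/n .
\]
\end{lem}

\begin{proof}
Deleting $i^*$ from $I_\ell$ leaves a matrix that is at least $(1-h_\ell/n)S_{I_\ell}$. Since $h_\ell/(1-h_\ell/n)=h_{\ell+1}$, the remaining set is $h_{\ell+1}$-good for both lists. Thus
\begin{equation}\label{eq:interlace}
I_\ell\setminus\{i^*\}\subseteq I'_{\ell+1},
\end{equation}
and symmetrically. It follows that $|s_0-s_0'|\le2$.

Suppose $s_0,s_0'<m$. Then $I_m$ and $I_m'$ each miss fewer than $m$ indices, and $w=w'=1$ on their intersection, apart from $i^*$. By \eqref{eq:interlace}, $|w_i-w_i'|\le1/m$ for every $i\ne i^*$. Adding the two points at index $i^*$ gives $\|w-w'\|_1\le4$.

The support of $w$ lies in $I_{2m}$, and $S_{I_{2m}}-S_w\preceq(2hm/n)S_{I_{2m}}\preceq S_{I_{2m}}/2$. Hence $zz^\top\preceq4hS_w$ on the support of $w$. This gives $S_w-S_{w'}\preceq(16h/n)S_w$, so $S_{w'}\succeq S_w/2$. By symmetry $S_w\succeq S_{w'}/2$, and so $zz^\top\preceq8hS_w$ on both supports. In particular, $S_w$ and $S_{w'}$ are both singular or both invertible. In the second case, the trace norm is at most $\|w-w'\|_1\cdot8h/n$. In either case $|s_1-s_1'|\le2$.

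Finally, if $s_0=m$ or $s_0'=m$, then $s_1$ and $s_1'$ both lie in $[m-2,m]$.
\end{proof}

Replacing one point moves the value $z_i^\top v$ of every other point, so a hard count of outliers would be unstable. The soft count changes only by a factor close to one, and this makes it stable as long as it is below $m$.

\begin{lem}\label{lem:huber}
Suppose $s_1,s_1'<m$, and let $v$ be a minimizer of $f_w$ with $\chi_w(v)<m$. Then $f_{w'}$ has a unique minimizer $v'$, and
\[
\|v'-v\|_{S_w}\le CL\sqrt h/n,\qquad\chi_{w'}(v')\le\chi_w(v)+5 .
\]
Taking the two lists equal shows that $v$ is unique as well.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:weights}, every point of positive weight satisfies $|z_i^\top u|\le\sqrt{8h}\,\|u\|_{S_w}$ for all $u$. Consider the ellipsoid $\|u-v\|_{S_w}\le1/\sqrt{8h}$. If $|z_i^\top v|<L-1$, then $\Psi(z_i^\top u)$ is quadratic throughout the ellipsoid. The other points have total $w$-weight at most $\chi_w(v)<m$, and hence total $w'$-weight less than $m+4$. So on the ellipsoid, $f_{w'}$ is a convex function plus a quadratic whose Hessian is at least
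\[
S_{w'}-\frac{8h(m+4)}nS_w\succeq\frac14S_w .
\]
Since $\nabla f_w(v)=0$, we have $\nabla f_{w'}(v)=\frac1n\sum_i(w_i'-w_i)\clip(z_i^\top v)z_i$. Its $S_w^{-1}$-norm is at most $g:=4L\sqrt{8h}/n$. Thus on the ellipsoid
\[
f_{w'}(u)-f_{w'}(v)\ge-g\|u-v\|_{S_w}+\tfrac18\|u-v\|^2_{S_w}.
\]
The right side is positive when $\|u-v\|_{S_w}>8g$, and $8g<1/\sqrt{8h}$ because $n\ge CLhm$. By convexity, $f_{w'}$ attains its minimum, and only within distance $8g$ of $v$. Strong convexity there makes the minimizer unique.

Each value $z_i^\top v$ moves by at most $\gamma:=8g\sqrt{8h}=256Lh/n$, so each term of the soft count grows by a factor of at most $e^\gamma$. Therefore $\chi_{w'}(v')\le e^\gamma(\chi_w(v)+4)\le\chi_w(v)+5$, as $\gamma(m+4)\le1/2$.
\end{proof}

\begin{prop}\label{prop:oracle}
For every fixed query, $\Mult$ and $\Solve$ are $(CL/m,e^{-L})$-DP.
\end{prop}

\begin{proof}
First, $|s-s'|\le7$. If $s_1=m$ or $s_1'=m$, then both scores lie in $[m-2,m]$. Otherwise $s_1$ changes by at most $2$, and by Lemma~\ref{lem:huber} the soft count capped at $m$ changes by at most $5$. Here a missing minimizer counts as $m$.

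If one score equals $m$, then both are at least $3m/4$, and both runs return $\bot$ except with probability $e^{-L}$. Suppose instead that both scores are below $m$. The outcome of the test is $(28L/m,0)$-indistinguishable. For $\Mult$, Lemma~\ref{lem:weights} gives $\|\mu-\mu'\|_{S_w^{-1}}\le4L\sqrt{8h}/n$. For $\Solve$, Lemma~\ref{lem:huber} gives $\|\mu-\mu'\|_{S_w}\le CL\sqrt h/n$. In both cases $\|\mu-\mu'\|_{(\sigma^2\Gamma)^{-1}}\le C/m$. Inverting a matrix this close to $I$ at most doubles its distance from $I$ in trace norm, so in both cases $\|\Gamma^{-1/2}\Gamma'\Gamma^{-1/2}-I\|_{\rm tr}\le64h/n\le C/m$. Now apply Lemma~\ref{lem:gauss} and compose with the test.
\end{proof}

\begin{prop}\label{prop:privacy}
The sequence of all oracle answers in Algorithm~\ref{alg:main} is $(\eps,\bar\delta)$-DP, where $\bar\delta=(Q+2)e^{-L}\le\delta$.
\end{prop}

\begin{proof}
Each query is a function of the earlier answers. There are at most $p+T(p+pL)\le12kL^3/\alpha$ calls with parameter $m_1$, each with $\eps_0\le C\eps\sqrt{\alpha/k}/L^3$. There are at most $4kL^2/\alpha^2$ calls with parameter $m_2$, each with $\eps_0\le C\eps\alpha/(L^3\sqrt k)$. By advanced composition, each group costs at most $C\eps/L\le\eps/2$. The additive terms sum to at most $\bar\delta$, and $\bar\delta\le\delta$ by \eqref{eq:L}.
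\end{proof}

\section{Decoupling and the ideal-answer event}\label{sec:decouple}

From now on the records are random. Let $\hA=\frac1n\sum_ia_ia_i^\top$ and $\hB=\frac1n\sum_ib_ib_i^\top$. Call the data \emph{regular} if
\[
\hA\approx_\alpha A,\qquad\hB\approx_\alpha B,\qquad a_ia_i^\top\preceq h\hA\ \text{ and }\ b_ib_i^\top\preceq h\hB\ \text{ for all }i.
\]
By Lemma~\ref{lem:conc}(a,b) and \eqref{eq:L}, the data are regular with probability at least $1-\beta/12$.

Regularity alone bounds the inner products inside the oracles by about $\sqrt d$, whereas we clip at $L$. The stronger bound holds because a private query is nearly independent of each single record. The next lemma is the decoupling lemma of \cite{EN26}, except that the event may also involve the other records. We need this because $\Solve$ applies $\hB^{-1}$ to its query.

\begin{lem}\label{lem:decouple}
Let $z_1,\dots,z_n$ be i.i.d., and let $o$ be the output of a $(1,\bar\delta)$-DP algorithm on them. Suppose an event $\mathcal E(z_i,z_{-i},o)$ has probability at most $q$ over $z_i$ for all fixed values of $z_{-i}$ and $o$. Then $\Prob[\mathcal E(z_i,z_{-i},o)]\le eq+\bar\delta$.
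\end{lem}

\begin{proof}
Let $o'$ be the output when $z_i$ is replaced by an independent copy. Condition on all the records and the copy, apply the privacy guarantee, and average. This bounds the probability by $e\,\Prob[\mathcal E(z_i,z_{-i},o')]+\bar\delta$. The pair $(z_{-i},o')$ is independent of $z_i$, so the last probability is at most $q$.
\end{proof}

Call a query \emph{short} if it is zero, or it is a query $x$ to $\Mult_a$ with $\|x\|^2_{\hA}\le2$, or a query $r$ to $\Solve_b$ with $\|r\|^2_{\hB^{-1}}\le2$.

\begin{prop}\label{prop:ideal}
With probability at least $1-\beta/4$, the data are regular and every call with a short query passes its test and uses the mean and covariance in \eqref{eq:ideal}.
\end{prop}

\begin{proof}
Let $B_i=\hB-b_ib_i^\top/n$, which does not depend on record $i$. Consider each index $i$ and each call. For a query $x$ to $\Mult_a$ and a query $r$ to $\Solve_b$, the respective bad events are
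\[
|a_i^\top x|>\tfrac L8\|x\|_A,\qquad\qquad B_i\succ0\ \text{ and }\ |b_i^\top B_i^{-1}r|>\tfrac L8\|B_i^{-1}r\|_B .
\]
For a fixed query and fixed other records, each has probability at most $2e^{-L^2/(64K^2)}\le e^{-L}$. By Proposition~\ref{prop:privacy} and Lemma~\ref{lem:decouple}, some bad event occurs with probability at most $nQ(e^{1-L}+\bar\delta)\le\beta/12$. Also, some Laplace variable exceeds $m/4$ with probability at most $Qe^{-L}\le\beta/12$. Assume that neither happens and that the data are regular.

By regularity, every oracle has $I_\ell=[n]$ for all $\ell$, so $w=\mathbf 1$ and $s_1=0$. A short query $x$ has $\|x\|_A\le2$. Hence $|a_i^\top x|\le L/4$ for all $i$, nothing is clipped, and $\mu=\hA x$. The zero query to $\Mult_b$ has $\mu=0$.

For a short query $r$, note that $B_i\succeq(1-h/n)\hB\succeq\hB/2\succeq B/4$. Therefore
\[
\|B_i^{-1}r\|_B^2\le4r^\top B_i^{-1}r\le8r^\top\hB^{-1}r\le16,
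\]
and by the Sherman--Morrison formula,
\[
|b_i^\top\hB^{-1}r|=\frac{|b_i^\top B_i^{-1}r|}{1+b_i^\top B_i^{-1}b_i/n}\le\frac L2 .
\]
So the gradient of $f_w$ vanishes at $v=\hB^{-1}r$, and $\chi_w(v)\le ne^{1-L/2}\le1$. By Lemma~\ref{lem:huber}, $v$ is the only minimizer. In all cases $s\le1$, so the test passes.
\end{proof}

\section{Noisy subspace iteration}\label{sec:power}

This section is independent of privacy. Let $D$ be a $d\times d$ diagonal matrix with $D_{11}\ge\dots\ge D_{dd}>0$. Start from a $d\times p$ standard Gaussian matrix $W_0$ and iterate
\begin{equation}\label{eq:iter}
W_{t+1}=DW_tM_t+\sigma G_t,\qquad(DW_tM_t)^\top(DW_tM_t)\succeq\tfrac12I_p .
\end{equation}
Here $M_t\in\R^{p\times p}$ is any random matrix that satisfies the stated inequality, and $G_t$ is a standard Gaussian matrix independent of $M_t$ and of the past.

\begin{thm}\label{thm:power}
Let $\alpha,\beta\in(0,1/10]$. Suppose that
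\[
L\ge C\log\frac{dT}{\alpha\beta},\qquad\max\{4k,L\}\le p\le d,\qquad T\ge\frac L\alpha,\qquad\sigma^2dTL\le c .
\]
Then with probability at least $1-\beta$, the column space $\mathcal W$ of $W_T$ satisfies
\[
\theta_j(\mathcal W;D^2,I)\ge(1-3\alpha)D_{jj}^2\qquad\text{for all }j\le k .
\]
\end{thm}

The idea is to follow $j$ vectors in the column space, normalized so that their first $j$ coordinates form the identity matrix, as in analyses of streaming PCA \cite{AL17}. Each combination of them grows at rate at least $D_{jj}$ over the whole run. The noise added to it at time $t$ is proportional to its length at that time, so we must rule out that it was much longer in the past. We show that, after discounting at a slightly smaller rate, its final length is at least half its maximum length. The noise in the low directions is then damped enough to bound the Rayleigh quotient.

Fix $j\le k$, and rescale $D$ and $M_t$ so that $D_{jj}=1$. Let $\Lambda\succeq I_j$ be the upper left $j\times j$ block of $D$. The \emph{top block} of a matrix consists of its first $j$ rows. Put $\varrho=20\sqrt{d/p}$. Call $G_t$ \emph{typical} if $\|G_t\|\le3\sqrt d$ and its first $k$ rows have norm at most $3\sqrt p$. The first lemma writes one step as a linear map plus a martingale difference plus a second-order term.

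\begin{lem}\label{lem:step}
Let $Y_t\in\R^{d\times j}$ be determined before $G_t$ is drawn. Suppose that its columns lie in the column space of $W_t$, its top block is $I_j$, and $\|Y_t\|\le\varrho$. Put $\widehat Y=DY_t\Lambda^{-1}$. There is a matrix $Z_t$ with zero top block such that the following hold for all $u\in\R^j$.
\begin{enumerate}
\item[(a)] Given the past, $Z_tu$ is a centered Gaussian. Its covariance has trace at most $v$ and norm at most $v/p$, where $v=C\sigma^2d\|\widehat Yu\|^2$.
\item[(b)] If $G_t$ is typical, the column space of $W_{t+1}$ contains the columns of a matrix $Y_{t+1}=\widehat Y+Z_t+R_t$ with top block $I_j$, where
\[
\|Z_tu\|\le C\sigma\sqrt d\,\|\widehat Yu\|,\qquad\|R_tu\|\le C\sigma^2d\,\|\widehat Yu\|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The top block of $\widehat Y$ is $I_j$. Its lower block $F$ is obtained from that of $Y_t$ by multiplying on both sides by contractions, so $1+\|F\|^2=\|\widehat Y\|^2\le\varrho^2$. By \eqref{eq:iter}, $M_t$ is invertible, and we can write $\widehat Y=DW_tM_t\Phi$ with $\|\Phi u\|\le\sqrt2\|\widehat Yu\|$. Let $G'$ be the top block of $G_t$, and set
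\[
\Xi=\sigma G'\Phi,\qquad Z_t=\sigma(G_t-\widehat YG')\Phi .
\]
The top block of $Z_t$ is zero, and the lower block of $Z_tu$ has covariance $\sigma^2\|\Phi u\|^2(I+FF^\top)$. The matrix $I+FF^\top$ has norm at most $\varrho^2=400d/p$ and trace at most $d+j\varrho^2\le101d$. This proves (a).

If $G_t$ is typical, then $\|G_t-\widehat YG'\|\le3\sqrt d+3\varrho\sqrt p=63\sqrt d$, which gives the bound on $Z_tu$. Also $\|\Xi u\|\le5\sigma\sqrt p\,\|\widehat Yu\|$, so $\|\Xi\|\le100\sigma\sqrt d\le1/2$. Since $W_{t+1}\Phi=\widehat Y(I+\Xi)+Z_t$, we may take
\[
Y_{t+1}=W_{t+1}\Phi(I+\Xi)^{-1}=\widehat Y+Z_t+R_t,\qquad R_t=-Z_t(I+\Xi)^{-1}\Xi .
\]
Finally, $\|R_tu\|\le2\|Z_t\|\|\Xi u\|\le C\sigma\sqrt d\,\varrho\cdot\sigma\sqrt p\,\|\widehat Yu\|\le C\sigma^2d\,\|\widehat Yu\|$.
\end{proof}

The second lemma is a martingale bound whose failure probability is small enough for a union bound over a net. It uses the method of mixtures \cite{dlPKL04}.

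\begin{lem}\label{lem:mart}
Let $\xi_0,\dots,\xi_{T-1}$ be adapted random vectors. Suppose that, given the past, $\xi_t$ is a centered Gaussian whose covariance $\Gamma_t$ satisfies $\tr\Gamma_t\le v_t$ and $\|\Gamma_t\|\le v_t/p$. Then for every fixed $V>0$,
\[
\Prob\Big[\sum_tv_t\le V\ \text{ and }\ \Big\|\sum_t\xi_t\Big\|^2>6LV\Big]\le e^{-pL}.
\]
\end{lem}

\begin{proof}
Let $\xi=\sum_t\xi_t$, $\Gamma=\sum_t\Gamma_t$ and $a^2=p/V$. For each fixed $g$, the variable $\exp(ag^\top\xi-a^2g^\top\Gamma g/2)$ has mean one. Averaging over $g\sim N(0,I)$ shows that
\[
\det(I+a^2\Gamma)^{-1/2}\exp\big(\tfrac12a^2\xi^\top(I+a^2\Gamma)^{-1}\xi\big)
\]
has mean one. On the stated event, $a^2\Gamma\preceq I$ and $\log\det(I+a^2\Gamma)\le a^2\tr\Gamma\le p$. So this variable is at least $\exp(p\|\xi\|^2/(4V)-p/2)\ge e^{pL}$ there. Apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
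By Lemma~\ref{lem:conc}(c), with probability at least $1-C(T+1)e^{-p/32}\ge1-\beta/2$, every $G_t$ is typical, $\|W_0\|\le3\sqrt d$, and the first $k$ rows of $W_0$ have smallest singular value at least $\sqrt p/4$. Call this event $\mathcal G$.

Let $Y_0$ be $W_0$ times the pseudoinverse of its top block. On $\mathcal G$ we have $\|Y_0\|\le12\sqrt{d/p}=0.6\varrho$. Define $Z_t$ and $Y_{t+1}$ by Lemma~\ref{lem:step} for as long as its hypotheses hold and the matrices $G_t$ are typical, and set all later $Z_t$ to zero. Whether $Z_t$ is set to zero is decided before $G_t$ is drawn.

Let $\mathcal N$ be a $\gamma$-net of the unit sphere of $\R^j$, with $\gamma=\sqrt\alpha/(4\varrho)$ and $|\mathcal N|\le(3/\gamma)^j$. For a horizon $\tau\le T$ and $u\in\mathcal N$, put
\[
y_t=Y_t\Lambda^{t-\tau}u,\qquad e_t=(Z_t+R_t)\Lambda^{t+1-\tau}u .
\]
For $t<\tau$, Lemma~\ref{lem:step} applied to the vector $\Lambda^{t+1-\tau}u$ gives
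\begin{equation}\label{eq:rec}
y_{t+1}=Dy_t+e_t,\qquad\|Dy_t\|\le\varrho,\qquad\|e_t\|\le\tfrac12\|Dy_t\| .
\end{equation}
Let $\eta=C\sigma^2dL$, and take $c$ so small that $\eta T\le1/400$. Fix deterministic matrices $H_t$ and a number $V>0$. Except with probability $e^{-pL}$, whenever $Y_\tau$ is defined,
\begin{equation}\label{eq:key}
\sum_{t<\tau}\|H_t\|^2\|Dy_t\|^2\le V\quad\Longrightarrow\quad\Big\|\sum_{t<\tau}H_te_t\Big\|^2\le\eta V .
\end{equation}
Indeed, Lemma~\ref{lem:mart} bounds the contribution of the $Z_t$ by $C\sqrt{\sigma^2dLV}$. By Cauchy--Schwarz, the $R_t$ contribute at most $C\sigma^2d\sqrt{TV}\le C\sqrt{\sigma^2dV}$.

For each $j$ and $u$, we will use \eqref{eq:key} for $O(T\log\varrho)$ choices of $\tau$, $(H_t)$ and $V$, all from a list fixed in advance. The total failure probability is at most $CkT\log\varrho\cdot(3/\gamma)^pe^{-pL}\le\beta/2$. Assume that $\mathcal G$ and all these instances hold.

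\emph{Step 1: the construction does not stop.} We show by induction on $\tau$ that $\|Y_\tau\|\le\varrho$. Let $\Pi$ be the projection onto the last $d-j$ coordinates, on which $D$ is a contraction. Apply \eqref{eq:key} with $H_t=D^{\tau-1-t}\Pi$ and $V=T\varrho^2$ to get
\[
\|\Pi Y_\tau u\|=\Big\|D^\tau\Pi y_0+\sum_{t<\tau}H_te_t\Big\|\le0.6\varrho+0.05\varrho .
\]
This holds on a $1/4$-net, so $\|Y_\tau\|\le1+\frac43\cdot0.65\varrho\le\varrho$.

\emph{Step 2: the final length is nearly maximal.} From now on $\tau=T$. Let $\nu=1-\alpha$, $\widetilde D=D/\nu$, $\tilde y_t=\nu^{T-t}y_t$ and $\tilde e_t=\nu^{T-1-t}e_t$. Then
\[
\tilde y_{t+1}=\widetilde D\tilde y_t+\tilde e_t,\qquad\|\tilde y_0\|\le e^{-L}\varrho\le\sqrt\alpha/10,\qquad\|\tilde y_T\|=\|Y_Tu\|\ge1 .
\]
Let $\omega=\max_t\|\tilde y_t\|\in[1,\varrho]$, attained at time $t^*$. By \eqref{eq:rec}, $\nu^{T-1-t}\|Dy_t\|\le2\|\tilde y_{t+1}\|\le2\omega$. Let $\bar\omega$ be the power of two in $[\omega,2\omega)$. Apply \eqref{eq:key} to the matrices $\nu^{T-1-t}H_t$ with $V=4\bar\omega^2\sum_t\|H_t\|^2$. This gives
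\begin{equation}\label{eq:key2}
\Big\|\sum_tH_t\tilde e_t\Big\|\le4\omega\Big(\eta\sum_t\|H_t\|^2\Big)^{1/2}
\end{equation}
for each of the three sequences $(H_t)$ below. Our list covers all values of $t^*$ and $\bar\omega$. If the $H_t$ are contractions, the right side is at most $\omega/5$.

Let $P$ be the projection onto the coordinates with $D_{ii}\le\nu$, and let $P^\perp=I-P$. Both $\widetilde DP$ and $\widetilde D^{-1}P^\perp$ are contractions. Running the recursion forward,
\[
\|P\tilde y_{t^*}\|=\Big\|\widetilde D^{t^*}P\tilde y_0+\sum_{t<t^*}\widetilde D^{t^*-1-t}P\tilde e_t\Big\|\le0.3\omega ,
\]
so $\|P^\perp\tilde y_{t^*}\|\ge0.7\omega$. Running it backward from time $T$,
\[
\|y_T\|\ge\|\widetilde D^{t^*-T}P^\perp\tilde y_T\|
=\Big\|P^\perp\tilde y_{t^*}+\sum_{t^*\le t<T}\widetilde D^{t^*-1-t}P^\perp\tilde e_t\Big\|\ge\frac\omega2 .
\]

\emph{Step 3: the Rayleigh quotient.} Let $J=((I-\widetilde D^2)P)^{1/2}$, so that $\|J\|\le1$ and $\widetilde D^2\succeq I-J^2$. For every integer $l\ge0$,
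\[
\|J\widetilde D^l\|^2\le\max_{0\le x\le1}(1-x)x^l\le\frac1{l+1}.
\]
Use \eqref{eq:key2} with $H_t=J\widetilde D^{T-1-t}$. Since $\eta(1+\log T)\le L/(400T)\le\alpha/400$,
\[
\|Jy_T\|\le\|\tilde y_0\|+4\omega\sqrt{\alpha/400}\le\tfrac12\sqrt\alpha\,\|y_T\| .
\]
Thus $\|JY_Tu\|\le\frac12\sqrt\alpha\|Y_Tu\|$ for $u\in\mathcal N$. For an arbitrary unit vector $u$, passing to the nearest net point and using $\|Y_Tu\|\ge1$ gives
\[
\|JY_Tu\|\le\tfrac12\sqrt\alpha\|Y_Tu\|+2\varrho\gamma\le\sqrt\alpha\|Y_Tu\| .
\]
Hence every $y$ in the column space of $Y_T$ satisfies $\|Dy\|^2\ge\nu^2(\|y\|^2-\|Jy\|^2)\ge(1-3\alpha)\|y\|^2$. This space is a $j$-dimensional subspace of $\mathcal W$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Privacy follows from Proposition~\ref{prop:privacy} by post-processing. There are at most $Q$ calls, each taking polynomial time.

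For utility, define the \emph{ideal run} by answering every call according to \eqref{eq:ideal}, using the same data and the same standard Gaussian vectors as the real run. Fix regular data. In the ideal run, every $X_t$ has full column rank almost surely, and each Gram estimate is computed from fresh Gaussian samples. By Lemma~\ref{lem:conc}(a), with probability at least $1-2(T+2)e^{-L}\ge1-\beta/4$ all these estimates are accurate, in the following sense:
\begin{equation}\label{eq:gram}
\tfrac12I\preceq(X_tM_t)^\top\Gamma_t(X_tM_t)\preceq2I,\qquad
\widetilde A\approx_\alpha X_T^\top\hA X_T,\qquad\widetilde B\approx_\alpha X_T^\top\hB X_T .
\end{equation}
Here $\Gamma_t=\hA$ for even $t$ and $\Gamma_t=\hB^{-1}$ for odd $t$. Under \eqref{eq:gram}, every query of the ideal run is short. If the event of Proposition~\ref{prop:ideal} also holds, then by induction on the calls the two runs make the same queries and receive the same answers. It remains to analyze the ideal run.

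Suppose first that $p<d$. Choose $E$ with $E^\top\hB E=I$ and $E^\top\hA E=D^2$, where $D$ is diagonal with positive nonincreasing entries. Then $\hA=E^{-\top}D^2E^{-1}$ and $\hB^{-1}=EE^\top$. Define
\[
W_t=E^{-1}X_t\quad(t\text{ even}),\qquad W_t=D^{-1}E^\top X_t\quad(t\text{ odd}).
\]
The matrix $W_0$ is standard Gaussian. With fresh standard Gaussian matrices $G_t$, the ideal steps are
\[
X_{t+1}=\hA X_tM_t+\sigma E^{-\top}DG_t\quad(t\text{ even}),\qquad
X_{t+1}=\hB^{-1}X_tM_t+\sigma EG_t\quad(t\text{ odd}).
\]
In both cases $W_{t+1}=DW_tM_t+\sigma G_t$ and $X_t^\top\Gamma_tX_t=(DW_t)^\top(DW_t)$. For the analysis, replace $M_t$ by $(X_t^\top\Gamma_tX_t)^{-1/2}$ whenever the first condition in \eqref{eq:gram} fails. This changes nothing on the event \eqref{eq:gram}, and it makes \eqref{eq:iter} hold always.

The noise level for $m=m_1$ satisfies
\[
\sigma^2dTL=\frac{L^4d^2m_1^2T}{n^2}\le\frac{16L^{13}d^2k}{\alpha^2\eps^2n^2}\le\frac{16}L\le c .
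\]
So Theorem~\ref{thm:power} applies with failure probability $\beta/2$. Let $\mathcal X$ be the column space of $X_T$. As $T$ is even, $X_T=EW_T$, and we obtain
\[
\theta_j(\mathcal X;\hA,\hB)\ge(1-3\alpha)\,\theta_j(\R^d;\hA,\hB)\ge(1-5\alpha)\lambda_j\qquad\text{for all }j\le k .
\]
If $p\ge d$, then $\mathcal X=\R^d$ and this holds trivially.

By \eqref{eq:gram}, the generalized eigenvalues $\mu_j$ of $(\widetilde A,\widetilde B)$ satisfy $\mu_j\ge(1-7\alpha)\lambda_j$. We have $V^\top\widetilde BV=I$ and $V^\top\widetilde AV=\diag(\mu_1,\dots,\mu_k)$. Combining \eqref{eq:gram} with regularity gives
\[
(1+\alpha)^{-2}I\preceq U^\top BU\preceq(1-\alpha)^{-2}I,\qquad U^\top AU\succeq(1+\alpha)^{-2}\diag(\mu_1,\dots,\mu_k).
\]
These imply the claimed bounds. The failure probabilities sum to $\beta/4+\beta/4+\beta/2=\beta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cca}]
From $2n$ records, form $a_i=(x_{2i},y_{2i})$ and $b_i=(x_{2i-1},y_{2i})$. Each record affects one pair $(a_i,b_i)$. The pairs are i.i.d.\ and sub-Gaussian with constant $2K$. The matrix $A$ is the joint covariance, and $B=\diag(\Sigma_{xx},\Sigma_{yy})$. The generalized eigenvalues are the numbers $1\pm\rho_j$, together with $|d_1-d_2|$ ones.

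Run Algorithm~\ref{alg:main}, and let $\cU$ and $\cV$ be the column spaces of the first $d_1$ and the last $d_2$ rows of $U$. The column space of $U$ lies in $\cU\oplus\cV$. The description of the eigenvalues also applies to the restriction to $\cU\oplus\cV$, so
\[
1+\rho_j(\cU,\cV)\ge\theta_j(\cU\oplus\cV;A,B)\ge\frac{1-9\alpha}{1+3\alpha}(1+\rho_j)\ge1+\rho_j-24\alpha .
\]
Replacing $\alpha$ by $\alpha/24$ finishes the proof.
\end{proof}

\section{The lower bound}\label{sec:lower}

We use a fingerprinting argument \cite{BUV14} in the form of a score attack \cite{CWZ23}. One identity yields both terms.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $q=d_2$ and $s=8\alpha\le1$. Draw $\Theta\in\R^{q\times k}$ with independent $N(0,s^2/q)$ entries. Given $\Theta$, the records are
\[
x_i\sim N(0,I_{d_1}),\qquad y_i=\Theta\bar x_i+g_i,\qquad g_i\sim N(0,I_q),
\]
where $\bar x_i$ consists of the first $k$ coordinates of $x_i$ and $g_i$ is independent of $x_i$. Let $P$ be the orthogonal projection onto the returned subspace $\cV$, with $P=0$ if the algorithm fails to return one. Let $\sigma_j(\cdot)$ denote singular values and $\phi(t)=t/\sqrt{1+t^2}$. Then $\rho_j=\phi(\sigma_j(\Theta))$, and
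\[
\rho_j(\cU,\cV)\le\rho_j(\R^{d_1},\cV)=\phi(\sigma_j(P\Theta))\le\sigma_j(P\Theta).
\]
Since $q\ge400k$, Lemma~\ref{lem:conc}(c) gives $\sigma_k(\Theta)\ge s/2$ with probability at least $0.99$. If \eqref{eq:cca} also holds, then $\sigma_k(P\Theta)\ge\phi(s/2)-s/8\ge0.3s$. Hence $\E\|P\Theta\|_F^2\ge0.08ks^2$.

Put $Z_i=g_i^\top P\Theta\bar x_i$. With the data held fixed, the gradient in $\Theta$ of the logarithm of the joint density of $\Theta$ and the data is $-(q/s^2)\Theta+\sum_ig_i\bar x_i^\top$. The matrix $P$ depends only on the data and the coins, and the field $\Theta\mapsto P\Theta$ has divergence $k\tr P\le k^2$. Integration by parts in $\Theta$ gives
\begin{equation}\label{eq:score}
\sum_i\E Z_i=\frac q{s^2}\,\E\|P\Theta\|_F^2-k\,\E\tr P\ge0.07qk .
\end{equation}
By Cauchy--Schwarz, the left side is at most
\[
\big(\E\|\Theta\|_F^2\big)^{1/2}\Big(\E\Big\|\sum_ig_i\bar x_i^\top\Big\|_F^2\Big)^{1/2}=s\sqrt k\cdot\sqrt{nqk}.
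\]
Therefore $n=\Omega(q/\alpha^2)$.

For the second term, rerun the algorithm with record $i$ replaced by a fresh record from the same distribution. Let $P'$ be the resulting projection and $Z_i'=g_i^\top P'\Theta\bar x_i$. Given $\Theta$, the matrix $P'$ is independent of $(x_i,g_i)$. So $\E Z_i'=0$ and $\E(Z_i')^2\le\E\|\Theta\|_F^2=ks^2$. Given $\Theta$ and both datasets, $Z_i$ and $Z_i'$ are $(\eps,\delta)$-indistinguishable, and both are at most $\|g_i\|\|\Theta\bar x_i\|$ in absolute value. Integrating the privacy inequality over the tails of their positive and negative parts gives
\[
\E Z_i\le\E Z_i'+2\eps\,\E|Z_i'|+2\delta\,\E\big[\|g_i\|\|\Theta\bar x_i\|\big]\le2\eps s\sqrt k+2\delta s\sqrt{qk}\le4\eps s\sqrt k .
\]
Comparing with \eqref{eq:score} yields $n=\Omega(q\sqrt k/(\alpha\eps))$.
\end{proof}

\end{document}
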